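\documentclass[oneside,english]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\st}{\mathrm{st}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\GL}{\mathrm{GL}}
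\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\length}{length}

\begin{document}

\title[Weak duality for total masses]{A short proof of the weak duality for total masses of local Galois representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wood and Yasuda showed that two weighted counts of local Galois representations satisfy a functional equation when the associated quotient singularity has an equivariant simultaneous resolution. We give a short proof. The required case of the wild McKay correspondence is obtained from one change of variables, and the cohomology of Artin stacks is replaced by the cohomology of $\GG_m$. As a complement, we show that equivariance is unnecessary, and that a resolution which also covers the origin gives the strong duality.
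\end{abstract}

\maketitle

\section{Introduction}

Wood and Yasuda \cite{WY15,WY17} connected mass formulas over local fields with the geometry of quotient singularities, and derived a functional equation for masses from the existence of a resolution. This note reaches their equation by a shorter route.

Let $K$ be a local field with integer ring $\cO_K$ and with $q$ elements in its residue field. Let $\Gamma$ be a finite group, and write $S_{K,\Gamma}$ for the set of continuous homomorphisms to $\Gamma$ from the absolute Galois group $G_K$. A function $c\colon S_{K,\Gamma}\to\RR$ has the \emph{total mass}
\[
M(K,\Gamma,c):=\frac1{\sharp\Gamma}\sum_{\rho\in S_{K,\Gamma}}q^{-c(\rho)}.
\]
A representation $\tau\colon\Gamma\to\GL_d(\cO_K)$ gives two such functions, $\bv_\tau$ and $\bw_\tau$, recalled in Section \ref{sub:vw}. With $K_r/K$ unramified of degree $r$, we put
\[
M_\bv(r):=M(K_r,\Gamma,\bv_\tau),\qquad M_\bw(r):=M(K_r,\Gamma,-\bw_\tau).
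\]
For two copies of the permutation representation of a symmetric group, $M_\bv$ is given by Bhargava's formula \cite{Bha07,Ked07}, and $M_\bw$ is given by the same formula with $-r$ in place of $r$ \cite{WY15}. This substitution is denoted by $\DD$, and is defined on a class of functions called \emph{admissible}. In \cite{WY17}, the equality $\DD M_\bv=M_\bw$ is named the \emph{strong duality}, and its consequence
\begin{equation}\label{eq:weak}
q^{dr}M_\bv-M_\bw=q^{dr}\,\DD M_\bw-\DD M_\bv
\end{equation}
is named the \emph{weak duality}. Both can fail.

Let $X:=\AA^d_{\cO_K}/\Gamma$, and let $X^*\subset X$ be the complement of the zero section. Scalar multiplication gives a $\GG_m$-action on each. The main result of \cite{WY17} is the following; ESWL (equivariant simultaneous weak log) resolutions are recalled in Definition \ref{def:SWL}.

\begin{thm}[{\cite[Section 4.3]{WY17}}]\label{thm:main}
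Assume that $\tau$ is faithful, that $\AA^d_{\cO_K}\to X$ is \'etale in codimension one, and that $M_\bv(r)<\infty$ for all $r$. If $X^*$ has an ESWL resolution, then $\Delta:=q^{dr}M_\bv-M_\bw$ is admissible and
\[
\Delta=-q^{dr}\,\DD\Delta.
\]
When the two masses are admissible, this equality is the weak duality \eqref{eq:weak}.
\end{thm}

The original proof has two large inputs. The first is Yasuda's wild McKay correspondence \cite{Yas17}, which identifies $\Delta$ with the stringy point count of $X^*$ and is proved by means of untwisting schemes and crepant morphisms of log pairs. The second is the $l$-adic cohomology of Artin stacks \cite{LO08,Sun12}. The strata of the resolution are smooth but not proper. They are divided by $\GG_m$ to obtain proper stacks, and point counts are then compared through coarse moduli spaces and a stratification by stabilizers.

We use neither input. In place of the first, we cover almost all of $X(\cO_K)$ exactly $\sharp\Gamma$ times by copies of $\cO_K^d$, one for each $\rho$. The Jacobian on each copy has the constant absolute value $q^{-\bv_\tau(\rho)}$, and the correspondence follows at once. In place of the second, we apply Poincar\'e duality to the non-proper strata themselves. Then $\DD$ turns compactly supported cohomology into ordinary cohomology. On $\GG_m$ the two have Frobenius traces $q^r-1$ and $1-q^r$, and this sign passes to the strata. No condition on stabilizers has to be checked. The proof rests on the $p$-adic change of variables formula and the basic theorems of \'etale cohomology for schemes.

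Several ideas are borrowed. The computation in Section \ref{sub:formula} is that of Denef \cite{Den87}, Denef--Meuser \cite{DM91} and Batyrev \cite{Bat98}, used also in \cite{WY17}; we only leave out properness. Sorting the points of a quotient by torsors goes back to \cite{DL02,Yas17}, and related arguments appear in \cite{GWZ20,GWY}. Our matrix $\Phi_\rho$ is the matrix of Yasuda's untwisting map, so Section \ref{sub:McKay} is a reduction of his method to what a linear action requires. Obtaining a mass formula from a Jacobian is an idea of Serre \cite{Ser78}. The slices in Section \ref{sub:Gm} are the usual local models of Seifert $\GG_m$-bundles \cite{Kol04}, and the sign found there belongs to the circle of ideas around monodromic sheaves \cite{Ver83}.

Section \ref{sec:adm} recalls $\DD$ and its cohomological meaning. Section \ref{sec:stringy} proves the functional equation for stringy point counts, and Section \ref{sec:mass} transfers it to masses, which completes the proof of Theorem \ref{thm:main}. Section \ref{sec:concl} contains two strengthenings.

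\subsection{Convention and notation}
The field $K$ may have any characteristic. Its residue field is $k$, of characteristic $p$, and $\varpi$ is a uniformizer. The absolute value with $|\varpi|=q^{-1}$ is extended to $K^\sep$, and the Haar measure gives $\cO_K$ volume one. The residue field of $K_r$ is $k_r$, and $\NN=\{1,2,\dots\}$. Schemes over $k$ or $\cO_K$ are separated and of finite type. An \emph{$\cO_K$-variety} is moreover integral, flat and generically smooth, and a subscript $k$ indicates its closed fiber. Numbered references to \cite{WY17} follow the arXiv text of May 2015.

\section{Admissible functions and Frobenius traces}\label{sec:adm}

\begin{defn}
A function on $\NN$ is \emph{admissible} if it can be written as
\[
r\mapsto\frac{\sum_i n_i\alpha_i^r}{\prod_j(q^{e_jr}-1)}\qquad(n_i\in\ZZ,\ \alpha_i\in\CC^\times,\ e_j\in\QQ^\times),
\]
with a finite sum and product. Its \emph{dual}, denoted by $\DD$, is obtained by substituting $-r$ for $r$.
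\end{defn}

The functions $r\mapsto\alpha^r$ are linearly independent on $\NN$. Hence an identity between two such expressions, once denominators are cleared, remains true for negative $r$. So $\DD$ is well defined, and it is an involution of the ring of admissible functions. (In \cite{WY17} the denominator has one factor. We allow several, so that products are admissible.)

Fix a prime $l\ne p$ and an isomorphism of $\Lambda:=\overline{\QQ}_l$ with $\CC$. Cohomology of $k$-schemes is taken over $\bar k$, with coefficients in $\Lambda$ unless others are shown. We write $F$ for the geometric Frobenius, and $\Tr$ for the alternating trace on a graded space or a complex. A $k$-scheme $Z$ gives two admissible functions
\[
T(Z)(r):=\Tr(F^r\mid H^\bullet(Z)),\qquad T_c(Z)(r):=\Tr(F^r\mid H_c^\bullet(Z)).
\]
Besides constructibility of direct images, proper base change and the K\"unneth formula, we use two classical theorems; see \cite{Del77,Mil80}. The trace formula says that for a bounded constructible complex $\cF$ on $Z$,
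\begin{equation}\label{eq:trace}
\Tr(F^r\mid H_c^\bullet(Z,\cF))=\sum_{z\in Z(k_r)}\Tr(F^r\mid\cF_{\bar z}).
\end{equation}
In particular $T_c(Z)(r)=\sharp Z(k_r)$. Poincar\'e duality says that if $Z$ is smooth of pure dimension $e$, proper or not, then $H^i(Z)$ is dual to $H_c^{2e-i}(Z)(e)$. Thus
\begin{equation}\label{eq:PD}
q^{er}\,\DD T_c(Z)=T(Z).
\end{equation}

\section{Duality for stringy point counts}\label{sec:stringy}

\subsection{Volumes and resolutions}
In this section $X$ is any normal $\QQ$-Gorenstein $\cO_K$-variety of relative dimension $d$. Choose $n$ such that $nK_X$ is Cartier. A local generator $\eta$ of $\cO_X(nK_X)$ is an $n$-fold $d$-form on the smooth locus of the generic fiber, and so defines a measure $|\eta|^{1/n}$. Units have absolute value one at $\cO_K$-points, so these measures glue to a measure $\vol_X$ on $X(\cO_K)$. The points lying in a closed subvariety other than $X$ form a null set. The \emph{stringy point counts} are
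\[
\sharp_\st(X)_x:=q^d\vol_X\{\text{points reducing to }x\},\qquad
\sharp_\st(X):=\sum_{x\in X(k)}\sharp_\st(X)_x.
\]
A superscript $r$ denotes the same counts over $K_r$.

\begin{defn}[\cite{WY17}]\label{def:SWL}
A proper birational morphism $f\colon Y\to X$ of $\cO_K$-varieties is an \emph{SWL resolution} if $Y$ is smooth over $\cO_K$ and $K_{Y/X}:=K_Y-f^*K_X$ has simple normal crossings. The last condition means that at each closed point of $Y_k$, the components of $K_{Y/X}$ through the point are cut out by distinct members of a regular system of parameters $\varpi,y_1,\dots,y_d$. It is an \emph{ESWL resolution} if in addition $\GG_m$ acts on $X$ and $Y$, and $f$ is equivariant.
\end{defn}

No component of $Y_k$ occurs in $K_{Y/X}$. Indeed, these components are disjoint, and the fibers of $f$ are connected by Zariski's main theorem. Their images therefore form a finite partition of $X_k$ into closed, hence open, subsets. So each image contains a generic point of $X_k$, and $f$ is an isomorphism over such a point because $X$ is normal.

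\subsection{The dual of a stringy point count}\label{sub:formula}
Fix an SWL resolution $f$. Let $C_j$ ($j\in I$) be the components of $K_{Y/X}$ which meet $Y_k$, and let $c_j$ be their coefficients. By the preceding paragraph, for $J\subset I$ the scheme
\[
Z_J:=Y_k\cap\bigcap_{j\in J}C_j
\]
is empty or smooth of pure dimension $d-\sharp J$.

\begin{prop}\label{prop:formula}
Suppose that $\sharp^r_\st(X)<\infty$ for all $r$. Then all $c_j>-1$. Putting
\[
b_j(r):=\frac{q^r-q^{(1+c_j)r}}{q^{(1+c_j)r}-1},\qquad b_J:=\prod_{j\in J}b_j,
\]
we have
\begin{equation}\label{eq:pair}
\sharp_\st^r(X)=\sum_{J\subset I}b_J\,T_c(Z_J),\qquad
q^{dr}\,\DD\sharp_\st^r(X)=\sum_{J\subset I}b_J\,T(Z_J).
\end{equation}
\end{prop}

\begin{proof}
Being proper and birational, $f$ identifies $Y(\cO_{K_r})$ with $X(\cO_{K_r})$ outside null sets. Take $y\in Y(k_r)$, and let $\fm$ be the maximal ideal of $\cO_{K_r}$. Choose coordinates at $y$ which include an equation $y_j$ of each $C_j$ through $y$. They identify the set of points reducing to $y$ with $\fm\times\dots\times\fm$, and the measure on it with $\prod_j|y_j|^{c_j}$ times the Haar measure. Now
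\[
q^r\int_\fm|t|^{c_j}\,dt=(q^r-1)\sum_{i\ge1}q^{-(1+c_j)ri}.
\]
Every $C_j$ has a $k_r$-point for some $r$, so finiteness forces $c_j>-1$, and then the right side is $1+b_j(r)$. Thus $y$ contributes $\prod_{j:\,y\in C_j}(1+b_j(r))$. Expanding the product, we get for $x\in X(k_r)$
\begin{equation}\label{eq:local}
\sharp^r_\st(X)_x=\sum_{J\subset I}b_J(r)\cdot\sharp\{y\in Z_J(k_r)\mid f(y)=x\}.
\end{equation}
Summing over $x$ gives the first formula. The second follows from it, since $\DD b_j=q^{-r}b_j$ by inspection and $\DD T_c(Z_J)=q^{(\sharp J-d)r}T(Z_J)$ by \eqref{eq:PD}.
\end{proof}

\subsection{$\GG_m$-actions with proper slices}\label{sub:Gm}
It remains to compare $T$ with $T_c$. Over $\CC$, a cone without its vertex is the product of $\RR$ and a compact space, so its two cohomologies differ by a shift of one degree. We prove the corresponding statement for Frobenius traces.

\begin{defn}\label{def:slice}
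A $k$-scheme $Z$ with a $\GG_m$-action \emph{has proper slices} if there are an invariant morphism $h\colon Z\to B$ to a proper $k$-scheme and an open cover of $B$ with the following property. For each member $U$ of the cover, there is a unit $g$ on $h^{-1}(U)$ such that $g(tz)=t^Ng(z)$ for some $N>0$, and the slice $\Sigma:=\{g=1\}$ is proper over $U$.
\end{defn}

If $Z$ has proper slices and $Z'\to Z$ is proper and equivariant, then $Z'$ has proper slices: pull back $h$ and the units $g$.

\begin{example}\label{ex:cone}
Let $A$ be a finitely generated $\ZZ$-graded $k$-algebra with a homogeneous unit $g$ of degree $N>0$. Then $A/(g-1)$ is finite over $A_0$, since for $a\in A_e$ the power $a^N$ is congruent to $a^Ng^{-e}\in A_0$.

Consequently, if $R=\bigoplus_{e\ge0}R_e$ is finitely generated over $R_0=k$, then $\Spec R$ minus its vertex has proper slices. Take $B=\Proj R$, and $A=R[1/g]$ and $U=\Spec A_0$ for homogeneous $g\in R$ of positive degree.
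\end{example}

\begin{prop}\label{prop:sign}
If $Z$ has proper slices, then $T(Z)=-T_c(Z)$.
\end{prop}

\begin{proof}
Since $B$ is proper, $H^\bullet(Z)=H_c^\bullet(B,Rh_*\Lambda)$, while $H_c^\bullet(Z)=H_c^\bullet(B,Rh_!\Lambda)$. By \eqref{eq:trace}, it is enough to show that $Rh_*\Lambda$ and $Rh_!\Lambda$ have opposite traces at each $x\in B(k_r)$.

Choose $U\ni x$, $g$, $N$ and $\Sigma$ as in Definition \ref{def:slice}. The morphism
\[
m\colon\GG_m\times\Sigma\to h^{-1}(U),\qquad(t,s)\mapsto ts,
\]
is the base change along $g$ of the $N$-th power map of $\GG_m$. So it is finite, and its fibers on $\bar k$-points are the orbits of the group $\mu:=\mu_N(\bar k)$, acting by $(t,s)\mapsto(\zeta t,\zeta^{-1}s)$. Looking at stalks, we get $\Lambda=(m_*\Lambda)^\mu$ over $\bar k$, even when $p$ divides $N$. Hence $Rh_*\Lambda$ and $Rh_!\Lambda$ are, over $U_{\bar k}$, the $\mu$-invariant parts of $R(hm)_*\Lambda$ and $R(hm)_!\Lambda$.

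The morphism $hm$ is the product of $\GG_m\to\Spec k$ and the proper morphism $\Sigma\to U$. Translations act trivially on both cohomologies of the connected group $\GG_m$. The K\"unneth formula and proper base change therefore give
\begin{align*}
(R^\bullet h_*\Lambda)_{\bar x}&=H^\bullet(\GG_m)\otimes H^\bullet(\Sigma_{\bar x})^\mu,\\
(R^\bullet h_!\Lambda)_{\bar x}&=H_c^\bullet(\GG_m)\otimes H^\bullet(\Sigma_{\bar x})^\mu.
\end{align*}
These identifications respect $F^r$, because $m$ is defined over $k$ and Frobenius normalizes $\mu$. The second factors agree, and the first factors have traces $1-q^r$ and $q^r-1$.
\end{proof}

\begin{cor}\label{cor:dual}
Let $f\colon Y\to X$ be an ESWL resolution such that $Y_k$ has proper slices. If $\sharp_\st^r(X)<\infty$ for all $r$, then $\sharp_\st^r(X)$ is admissible and
\[
\sharp_\st^r(X)=-q^{dr}\,\DD\sharp_\st^r(X).
\]
\end{cor}

\begin{proof}
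The action preserves $K_{Y/X}$, and it preserves each $C_j$ because $\GG_m$ is connected. So each $Z_J$ is a stable closed subscheme of $Y_k$, and has proper slices. By Proposition \ref{prop:sign}, the two sums in \eqref{eq:pair} are opposite term by term.
\end{proof}

\begin{rem}
The corollary says that $\Pi:=\sharp^r_\st(X)/(q^r-1)$ satisfies $\Pi=q^{(d-1)r}\,\DD\Pi$. It contains the general Poincar\'e duality of \cite[Proposition 3.13]{WY17}, whose hypotheses include the properness of $[X_k/\GG_m]$. This is not needed for Theorem \ref{thm:main}, but here is the translation.

Under that hypothesis $[Y_k/\GG_m]$ is proper too, and $Y_k$ has no fixed points. A normal variety with a $\GG_m$-action is covered by stable affine open subsets \cite{Sum75}. After localizing, we may thus cover $Y_k$ by sets $\Spec A$ with $A$ as in Example \ref{ex:cone}. The geometric quotients $\Spec A_0$ glue to the coarse space $B$ of $[Y_k/\GG_m]$, which is proper. So $Y_k$ has proper slices.

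The further hypothesis made there, that the action be set-theoretically free, is not required. This matters for quotient singularities: if $p\ne2$ and $\Gamma=\{\pm1\}$, then $-1\in\GG_m$ acts trivially on $\AA^d/\Gamma$.
\end{rem}

\section{Total masses as volumes}\label{sec:mass}

\subsection{The two counting functions}\label{sub:vw}
The group $\Gamma$ acts through $\tau$ on the linear forms in $\cO_K[x_1,\dots,x_d]$. We write points of $V:=\AA^d_{\cO_K}$ as row vectors, so that $\gamma$ acts on them by $v\mapsto v\tau(\gamma)$.

Let $\rho\in S_{K,\Gamma}$, and let $L\subset K^\sep$ be the fixed field of its kernel. The \emph{tuning module} of $\rho$ is
\[
\Xi_\rho:=\{v\in\cO_L^d\mid\sigma(v)=v\,\tau(\rho(\sigma))\text{ for all }\sigma\in G_K\}.
\]
By Galois descent for vector spaces, it is free of rank $d$ over $\cO_K$ and spans $L^d$. Let $\Phi_\rho\in\GL_d(L)$ be a matrix whose rows form a basis of $\Xi_\rho$, and let $\bar\Phi_\rho$ be its reduction modulo the maximal ideal of $\cO_L$. We have
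\begin{equation}\label{eq:Phi}
\sigma(\Phi_\rho)=\Phi_\rho\,\tau(\rho(\sigma))\qquad(\sigma\in G_K).
\end{equation}
The functions of \cite[Section 4.1]{WY17} are
\[
\bv_\tau(\rho):=\frac{\length_{\cO_K}(\cO_L^d/\cO_L\Xi_\rho)}{[L:K]},\qquad
\bw_\tau(\rho):=\dim u^{-1}(o)-\bv_\tau(\rho),
\]
where $u\colon\AA^d_{\cO_L}\to V$ is $y\mapsto y\Phi_\rho$ and $o$ is the origin of $V_k$. In terms of the matrix,
\begin{equation}\label{eq:vw}
q^{-\bv_\tau(\rho)}=|\det\Phi_\rho|,\qquad
q^{\bw_\tau(\rho)}=q^{d-\rank\bar\Phi_\rho}\,|\det\Phi_\rho|.
\end{equation}

\subsection{The wild McKay correspondence as a change of variables}\label{sub:McKay}
From now on $X=V/\Gamma$, the quotient morphism is $\pi$, and $o$ also denotes the origin of $X_k$.

\begin{thm}[\cite{Yas17}]\label{thm:McKay}
If $\tau$ is faithful and $\pi$ is \'etale in codimension one, then
\[
\sharp_\st^r(X)=q^{dr}M_\bv(r),\qquad\sharp_\st^r(X)_o=M_\bw(r).
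\]
\end{thm}

\begin{proof}
Replacing $K$ by $K_r$, we may take $r=1$. Put $n:=\sharp\Gamma$, and let $X^\circ\subset X$ be the image of the locus where $\Gamma$ acts freely. The form $(dx_1\wedge\dots\wedge dx_d)^{\otimes n}$ is invariant, so it descends to a nowhere vanishing form $\eta$ on $X^\circ$. By assumption the complement of $X^\circ$ has codimension at least two. Hence $\eta$ generates $\cO_X(nK_X)$, and $\vol_X=|\eta|^{1/n}$.

Put $\pi_\rho(y):=\pi(y\Phi_\rho)$. By \eqref{eq:Phi}, substituting $y\Phi_\rho$ into an invariant polynomial gives a polynomial in $y$ with coefficients in $\cO_K$. So $\pi_\rho$ is a morphism $\AA^d_{\cO_K}\to X$. It is \'etale over the generic fiber of $X^\circ$, and
\[
\pi_\rho^*\eta=(\det\Phi_\rho)^n(dy_1\wedge\dots\wedge dy_d)^{\otimes n}.
\]
Let $\Omega:=X(\cO_K)\cap X^\circ(K)$, and let $\Omega_\rho\subset\cO_K^d$ be its preimage under $\pi_\rho$. Both are open sets with null complement. The maps $\pi_\rho$ combine to a local isomorphism of $K$-analytic manifolds
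\begin{equation}\label{eq:cover}
\bigsqcup_{\rho\in S_{K,\Gamma}}\Omega_\rho\longrightarrow\Omega.
\end{equation}

Each fiber of this map has exactly $n$ elements. Indeed, the points $v\in V(K^\sep)$ above a given $x\in\Omega$ form a free $\Gamma$-orbit which is stable under $G_K$. They are integral because $\pi$ is finite. For each of these $n$ points, the equations $\sigma(v)=v\,\tau(\rho(\sigma))$ determine a unique map $\rho\colon G_K\to\Gamma$. It is a continuous homomorphism, since the two actions commute and $v$ is defined over a finite extension. Thus $v=y\Phi_\rho$ for exactly one pair $(\rho,y)$, which proves the assertion.

It follows that \eqref{eq:cover} is a covering of degree $n$. The change of variables formula gives, for every open $E\subset X(\cO_K)$,
\[
\vol_X(E)=\frac1n\sum_{\rho\in S_{K,\Gamma}}|\det\Phi_\rho|\cdot\vol\{y\in\cO_K^d\mid\pi_\rho(y)\in E\}.
\]
With $E=X(\cO_K)$ and \eqref{eq:vw}, this is the first equality. For the second, let $E$ be the set of points reducing to $o$. The condition on $y$ becomes $\bar y\bar\Phi_\rho=0$. By \eqref{eq:Phi}, the solution space of this equation in $\bar k^d$ is Galois stable, hence defined over $k$. So the set of such $y$ has volume $q^{-\rank\bar\Phi_\rho}$, and \eqref{eq:vw} applies again.
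\end{proof}

\subsection{The weak duality}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:McKay},
\[
\Delta(r)=\sharp^r_\st(X)-\sharp^r_\st(X)_o=\sharp_\st^r(X^*)<\infty.
\]
The scheme $X_k^*$ has proper slices, by Example \ref{ex:cone} with $R=\cO_K[x_1,\dots,x_d]^\Gamma\otimes k$. If $Y\to X^*$ is an ESWL resolution, then $Y_k\to X_k^*$ is proper and equivariant, so $Y_k$ has proper slices as well. Corollary \ref{cor:dual}, applied to $X^*$, shows that $\Delta$ is admissible and that $\Delta=-q^{dr}\,\DD\Delta$. If the masses are admissible, the right side is $q^{dr}\,\DD M_\bw-\DD M_\bv$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

Wood and Yasuda ask for a geometric explanation of the strong duality \cite[Section 6]{WY17}; see also \cite[Section 6]{Yas21}. Since \eqref{eq:pair} needs neither properness nor a group action, it provides one, and it also lets us dispense with equivariance. For this we quote two more results. A \emph{virtual sheaf} is an element of the Grothendieck group of constructible $\Lambda$-sheaves.
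\begin{enumerate}
\item[(a)] A virtual sheaf on a $k$-scheme is determined by its Frobenius traces at the $k_r$-points, for all $r$ \cite[Th\'eor\`eme 1.1.2]{Lau87}.
\item[(b)] Let $\Spec R$ be a cone as in Example \ref{ex:cone}, with vertex $o$. For a $\GG_m$-equivariant constructible sheaf $\cF$, the restriction $H^\bullet(\Spec R,\cF)\to\cF_{\bar o}$ is an isomorphism. This is the contraction lemma; see \cite{Spr84,Bra03}.
\end{enumerate}

\begin{thm}
Assume that $\tau$ is faithful, that $\pi$ is \'etale in codimension one, and that $M_\bv(r)<\infty$ for all $r$.
\begin{enumerate}
\item If $X^*$ has an SWL resolution, then the conclusion of Theorem \ref{thm:main} holds.
\item If $X$ has an SWL resolution, then both masses are admissible and $\DD M_\bv=M_\bw$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $W$ be $X^*$ or $X$ respectively, and let $f\colon Y\to W$ be the resolution. For a virtual sheaf $\cF$ on $W_k$, write $T(\cF)$ and $T_c(\cF)$ for the traces on its two cohomologies. If $\cF$ is an equivariant sheaf, then
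\begin{equation}\label{eq:equiv}
T(\cF)(r)=\begin{cases}-T_c(\cF)(r)&(W=X^*),\\ \Tr(F^r\mid\cF_{\bar o})&(W=X).\end{cases}
\end{equation}
The second case is (b). For the first, the proof of Proposition \ref{prop:sign} applies with coefficients in $\cF$, because $m^*\cF$ is, compatibly with $\mu$, the pull-back of $\cF|_\Sigma$.

Put $Q(r):=\prod_{j\in I}(q^{(1+c_j)r}-1)$. By \eqref{eq:local}, the functions $x\mapsto Q(r)\,\sharp_\st^r(W)_x$ are the traces of a virtual sheaf $\cG$, an integral combination of rational Tate twists of the complexes $R(f|_{Z_J})_*\Lambda$. Then \eqref{eq:pair} reads
\[
T_c(\cG)=Q\cdot\sharp_\st^r(W),\qquad T(\cG)=Q\cdot q^{dr}\,\DD\sharp_\st^r(W).
\]
Multiplication by a unit of $\cO_{K_r}$ preserves $|\eta|^{1/n}$, so the traces of $\cG$ on $W(k_r)$ are invariant under $k_r^\times$. Let $a,\mathrm{pr}\colon\GG_m\times W_k\to W_k$ be the action and the projection. By \eqref{eq:trace} and (a),
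\[
Ra_!\,\mathrm{pr}^*\cG=\cG(-1)-\cG.
\]
The left side is an integral combination of equivariant sheaves, so it satisfies \eqref{eq:equiv}. Dividing by $(q^r-1)Q(r)$, we obtain respectively
\[
q^{dr}\,\DD\sharp_\st^r(X^*)=-\sharp_\st^r(X^*),\qquad
q^{dr}\,\DD\sharp_\st^r(X)=\sharp_\st^r(X)_o.
\]
Theorem \ref{thm:McKay} turns these into the two assertions.
\end{proof}

Under the assumptions of this theorem, a failure of the strong duality therefore excludes every SWL resolution of $X$, equivariant or not. We do not decide whether such a failure can occur when $K=k((t))$ and $\tau$ is defined over $k$, which is another question of \cite{WY17}.

\end{document}
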